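\documentclass[aps,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\sth}{\sigma_{\rm th}}

\begin{document}

\title{Exact Relations between Topological Fluctuations of Gauge Fields\\ and the Chiral Magnetic Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The chiral magnetic effect (CME) in heavy ion collisions can probe the r.m.s.\ winding number $\sigma_w$ of the initial gluon fields. The existing conversion from the CME signal to $\sigma_w$ is a fit to simulations without thermal noise, and its coefficient changes by a factor of almost 50 over the sphaleron rates considered. Here we derive the exact conversion in linear stochastic hydrodynamics, with sphaleron and current noise, on any expanding background and to all orders in the magnetic field. It requires only noise-free equations solved backward in time. From it we obtain lower bounds on $\sigma_w$ that hold for every sphaleron rate and are sharp up to an additive constant. For ideal scale-invariant flow we also find two exact cancellations. Equilibrium topological fluctuations give no signal in hadrons emitted after the field has decayed, and an axial charge proportional to the entropy density induces no vector charge density if the field obeys Faraday's law.
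\end{abstract}

\maketitle

\section*{Introduction}

A non-Abelian gauge theory has topologically distinct sectors. Transitions between them are tied to chiral symmetry breaking in Quantum Chromodynamics (QCD) and to baryon number violation in the early universe. A transition is labeled by its winding number $Q_w=\int d^4x\,q$, where $q$ is the topological charge density. The chiral anomaly transfers this number to each light quark flavor $f$,
\begin{equation}
\nabla_\mu J^\mu_{5f}=2q . \label{anomaly}
\end{equation}
In a magnetic field the resulting axial chemical potential $\mu_{5f}$ drives the quark number current
\begin{equation}
\mathbf{J}_f=C\,Q_f\,\mu_{5f}\,\mathbf{B},\qquad C=\frac{N_c}{2\pi^2}, \label{cme}
\end{equation}
where $Q_f$ is the electric charge. This is the chiral magnetic effect (CME)~\cite{KMW,FKW}. In a heavy ion collision it separates charge across the reaction plane, which appears as a difference $H\equiv H^{SS-OS}$ between same-sign and opposite-sign pair correlations~\cite{Voloshin}. The experimental search continues~\cite{STAR,ALICE}.

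Huang, Shi, Lin, Guo and Liao~\cite{Huang} proposed to infer the initial fluctuation $\sigma_w=\langle Q_w^2\rangle^{1/2}$ from $H$. They added sphaleron damping to anomalous-viscous fluid dynamics (AVFD)~\cite{AVFD} and fitted their simulations by $H=c\,\sigma_w^2$. Two problems remain. First, $c$ falls from $3.578\times10^{-9}$ to $7.4\times10^{-11}$ over their range of sphaleron rates $\Gamma$. Lattice values of $\Gamma$ now exist~\cite{Bonanno}, but they rest on a difficult analytic continuation. Second, the sphalerons that erase chirality also create it, and this noise is absent from their evolution equation. One therefore cannot tell how much of a signal belongs to the initial state.

Other work treats parts of the problem. Stochastic equations for the axial charge were formulated in Ref.~\cite{ILY} and applied to Bjorken flow in Refs.~\cite{LYL,Liang}. There the signal was estimated by inserting an r.m.s.\ value of $\mu_5$ into Eq.~(\ref{cme}), and equilibrium fluctuations were proposed as a significant source~\cite{LYL}. Including noise on a realistic background was left as a future task~\cite{Liang}. Earlier estimates of the thermal contribution were small~\cite{AMM,MS}. For a static uniform medium, the coupled vector and axial correlators are known~\cite{SYY}, as is the damping of charge separation with several flavors~\cite{dBS}.

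Here we address both problems for a general inhomogeneous background. We derive the exact relation $H=c\,\sigma_w^2+H_{\rm th}$, with expressions for both terms in Eq.~(\ref{map}). We then eliminate $\Gamma$ and obtain the lower bounds (\ref{bound1}) and (\ref{bound2}) on $\sigma_w$, which are our main result. We also derive two exact cancellations and solve an expanding example in closed form. To our knowledge these results are new. All of them are analytic.

\section*{Method}

As in AVFD, the quark currents are linear perturbations of a neutral fluid with given temperature $T(x)$, velocity $u^\mu(x)$ and rest-frame magnetic field $B^\mu(x)$. The background may be viscous and need have no symmetry. The $N_f$ flavors share a susceptibility $\chi$ and a diffusion constant $D$, the same for vector and axial charge. We use the mostly plus metric and coordinates $(t,x^i)$ in which hydrodynamics starts at $t=t_0$. The coefficients are smooth, and spatial boundary terms are taken to vanish, as in a periodic box.

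Let $\alpha_f=\mu_f/T$, $\alpha_{5f}=\mu_{5f}/T$ and $\cJ^\mu=\sqrt{-g}\,J^\mu$. To first order in gradients,
\begin{align}
\cJ_f^0&=w\alpha_f,\qquad \cJ_{5f}^0=w\alpha_{5f},\nonumber\\
\cJ_f^i&=wU^i\alpha_f+\beta_f^i\alpha_{5f}-\kappa^{ij}\partial_j\alpha_f+\xi_f^i,\nonumber\\
\cJ_{5f}^i&=wU^i\alpha_{5f}+\beta_f^i\alpha_f-\kappa^{ij}\partial_j\alpha_{5f}+\xi_{5f}^i, \label{currents}
\end{align}
and the equations of motion are
\begin{equation}
\partial_\mu\cJ_f^\mu=0,\qquad
\partial_\mu\cJ_{5f}^\mu=-2G\sum_{f'}\alpha_{5f'}+2\xi . \label{eom}
\end{equation}
With $U^i=u^i/u^0$ and $\pi^i_\mu=\delta^i_\mu-U^i\delta^0_\mu$, the coefficients are
\begin{align}
w&=\sqrt{-g}\,\chi Tu^0, & \beta_f^i&=\sqrt{-g}\,CQ_fT\,\pi^i_\mu B^\mu,\nonumber\\
G&=\sqrt{-g}\,\Gamma, & \kappa^{ij}&=\sqrt{-g}\,\chi TD\,\pi^i_\mu\pi^j_\nu g^{\mu\nu}.
\end{align}
The noises are mutually independent. The fluctuation-dissipation theorem fixes their strengths:
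\begin{align}
\langle\xi_f^i(x)\xi_f^j(x')\rangle&=\langle\xi_{5f}^i(x)\xi_{5f}^j(x')\rangle=2\kappa^{ij}\delta^4(x-x'),\nonumber\\
\langle\xi(x)\xi(x')\rangle&=G\,\delta^4(x-x'). \label{noise}
\end{align}

If the time slices are orthogonal to the flow, these are the equations of Ref.~\cite{Liang} written for several flavors. For other slicings they are in the density frame form of Ref.~\cite{Basar}. The flavor-singlet axial charge relaxes in the time $\tau_{cs}=\chi T/(2N_f\Gamma)$, which is the expression of Ref.~\cite{Huang} in terms of the susceptibility per flavor. The rate $\Gamma(x)\ge0$ is arbitrary. The Ohmic current and the $E\cdot B$ anomaly are not random on a given background. They shift mean values without changing variances, so we omit them.

The initial densities are
\begin{equation}
\cJ_f^0=m_f,\quad \cJ_{5f}^0=2\rho+m_{5f},\quad
\rho=\sum_j q_j\,p_j(\mathbf{x}).
\end{equation}
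The winding density $\rho$ is a sum of domains with profiles $p_j\ge0$, normalized by $\int d^3x\,p_j=1$. Their windings $q_j$ carry independent random signs, so $\sigma_w^2=\langle\sum_jq_j^2\rangle$. The flux tubes of Ref.~\cite{Huang} are a special case. The fields $m_f$ and $m_{5f}$ are independent white noises with covariance $\epsilon\,w\,\delta^3(\mathbf{x}-\mathbf{x}')$, where $0\le\epsilon\le1$. Reference~\cite{Huang} has $\epsilon=0$, and $\epsilon=1$ describes quarks that start in local equilibrium.

The observable is the charge dipole $X=\sum_n e_n\sin(\phi_n-\Psi_{RP})$ of the $N_{ch}$ detected hadrons, with $e_n=\pm1$. In the linear theory, its average over hadronization at fixed currents has the form
\begin{equation}
Y=\sum_f\int d^4x\;h_{f\mu}\,\cJ_f^\mu . \label{Y}
\end{equation}
The kernel $h$ contains freeze-out, decays, rescattering and acceptance. We require only that it is a fixed function that vanishes at late times. The usual dipole coefficient is $a_1=Y/N_{ch}$. The signal is the part of $2\langle a_1^2\rangle$ caused by anomalous transport,
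\begin{equation}
H=\frac{2}{N_{ch}^2}\left(\Var Y-\bar V\right),\qquad \bar V=\Var Y\big|_{\beta=0}. \label{Hdef}
\end{equation}
A bar will always mean that $\beta_f$ is set to zero. Without thermal fluctuations $\bar V=0$, and Eq.~(\ref{Hdef}) is the definition used in Ref.~\cite{Huang}.

To evaluate $\Var Y$ we use response fields, in the spirit of Ref.~\cite{MSR}. Define $L\phi=w(\partial_t+U^i\partial_i)\phi+\partial_i(\kappa^{ij}\partial_j\phi)$ and $P_{f\mu}=h_{f\mu}+\partial_\mu\psi_f$. Let $\psi_f$ and $\psi_{5f}$ vanish at late times and solve
\begin{align}
w(P_{f0}+U^iP_{fi})+\partial_i(\kappa^{ij}P_{fj})&=-\beta_f^i\partial_i\psi_{5f}, \label{adjV}\\
L\psi_{5f}-2G\sum_{f'}\psi_{5f'}&=-\beta_f^iP_{fi}. \label{adjA}
\end{align}
This is a deterministic parabolic system, well posed backward in time.

Multiply Eqs.~(\ref{eom}) by $\psi_f$ and $\psi_{5f}$, integrate over $t>t_0$, and subtract the result from Eq.~(\ref{Y}). After integration by parts, the coefficients of $\alpha_f$ and $\alpha_{5f}$ vanish by Eqs.~(\ref{adjV}) and (\ref{adjA}). With $K=2\sum_f\psi_{5f}$, what remains is
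\begin{align}
Y={}&\int_{t_0} d^3x\Big[K\rho+\sum_f(\psi_fm_f+\psi_{5f}m_{5f})\Big]\nonumber\\
&+\int d^4x\Big[K\xi+\sum_f(P_{fi}\xi_f^i+\partial_i\psi_{5f}\,\xi_{5f}^i)\Big]. \label{rep}
\end{align}
Thus $K(x)$ is the final dipole produced by one unit of winding at $x$. Initial windings and thermal sphalerons enter through the same function.

We also need an estimate for backward equations. For fields $\phi_f$ and $Z_{fi}$ define
\begin{align}
\|\phi\|_t^2&=\sum_f\int d^3x\;w\,\phi_f^2,\nonumber\\
\cD[Z]&=2\sum_f\int d^4x\;\kappa^{ij}Z_{fi}Z_{fj},\nonumber\\
A[Z]&=\int dt\;a(t),\quad a^2=\sum_f\int d^3x\,\frac{(\beta_f^iZ_{fi})^2}{w}.
\end{align}
At each point $(\beta\cdot Z)^2\le(\beta\kappa^{-1}\beta)(Z\kappa Z)$. The Cauchy--Schwarz inequality in $t$ then gives $A[Z]^2\le\Theta\,\cD[Z]$, where
\begin{equation}
\Theta=\int dt\,\max_{f,\mathbf{x}}\frac{\beta_f\kappa^{-1}\beta_f}{2w}
=\int dt\,\max_{f,\mathbf{x}}\frac{v_f^2}{2Du^0}. \label{theta}
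\end{equation}
Here $v_f=CQ_f|B|/\chi$ is the velocity of the chiral magnetic wave~\cite{CMW}. The dimensionless number $\Theta$ compares anomalous transport with diffusion over the life of the field.

Suppose now that $\phi_f$ vanishes at late times and obeys
\begin{equation}
L\phi_f-2G'\sum_{f'}\phi_{f'}=-\beta_f^iZ_{fi},\qquad G'\ge0. \label{generic}
\end{equation}
Multiplying by $2\phi_f$, summing over $f$ and integrating over space gives
\begin{equation}
-\frac{d}{dt}\|\phi\|_t^2+R=\sum_f\int d^3x\left(2\phi_f\beta_f^iZ_{fi}-r\phi_f^2\right), \label{balance}
\end{equation}
where
\begin{align}
R&=\int d^3x\Big[2\sum_f\kappa^{ij}\partial_i\phi_f\partial_j\phi_f+4G'\Big(\sum_f\phi_f\Big)^2\Big],\nonumber\\
r&=\partial_tw+\partial_i(wU^i)=\sqrt{-g}\,\nabla_\mu(\chi Tu^\mu).
\end{align}
Assume $r\ge0$. This holds if $\nabla_\mu(su^\mu)\ge0$ and $\chi T/s$ does not decrease along the flow, with $s$ the entropy density. Set $\cE(t)=\|\phi\|_t^2+\int_t^\infty R\,dt'$. Equation~(\ref{balance}) implies $-d\cE/dt\le2a\|\phi\|_t\le2a\sqrt{\cE}$, and integration gives
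\begin{equation}
\|\phi\|_{t_0}^2+\int_{t_0}^\infty R\,dt\;\le\;A[Z]^2\;\le\;\Theta\,\cD[Z]. \label{lemma}
\end{equation}

The assumption on $r$ can be removed. If $r\ge-\lambda(t)w$ with $\lambda\ge0$, then $-d\cE/dt\le\lambda\cE+2a\sqrt\cE$. Equation~(\ref{lemma}) and the bounds derived from it then hold with $A\to e^{\Lambda/2}A$ and $\Theta\to e^\Lambda\Theta$, where $\Lambda=\int\lambda\,dt$.

\section*{Results}

The random variables in Eq.~(\ref{rep}) are independent. Hence $\Var Y=V_w+V_V+V_A$, with
\begin{align}
V_w&=\Big\langle\sum_jq_j^2\Big(\int_{t_0}d^3x\;p_jK\Big)^2\Big\rangle,\nonumber\\
V_V&=\epsilon\|\psi\|_{t_0}^2+\cD[P],\nonumber\\
V_A&=\epsilon\|\psi_5\|_{t_0}^2+\cD[\partial\psi_5]+\int d^4x\;GK^2 . \label{parts}
\end{align}
At $\beta=0$ one has $\bar\psi_5=0$, so $\bar V=\epsilon\|\bar\psi\|_{t_0}^2+\cD[\bar P]$. The signal is therefore
\begin{gather}
H=c\,\sigma_w^2+H_{\rm th},\nonumber\\
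c=\frac{2V_w}{N_{ch}^2\sigma_w^2},\qquad
H_{\rm th}=\frac{2(V_A+V_V-\bar V)}{N_{ch}^2}. \label{map}
\end{gather}
Neither $c$ nor $H_{\rm th}$ changes when all windings are rescaled. Two backward solutions per background, with and without $\beta$, determine both terms, and no sampling of noise is needed. The offset $H_{\rm th}$ is missing from Ref.~\cite{Huang}. It includes the effect of the field on ordinary vector fluctuations, $V_V-\bar V$, which is of the same order $B^2$ as the sphaleron noise term.

We next eliminate the sphaleron rate. Let $W=\int_{t_0}d^3x\,w$ be the equilibrium variance of the charge of one flavor, and let $p=\langle\sum_jq_j^2p_j\rangle/\sigma_w^2$ be the normalized distribution of the domains. Define
\begin{equation}
\sth^2=\frac{W}{4N_f},\quad \zeta=\max_{\mathbf{x}}\frac{p}{w/W},\quad
F=\zeta\,\frac{\sigma_w^2}{\sth^2}.
\end{equation}
Here $\sth$ is the r.m.s.\ winding that would reproduce the equilibrium fluctuation of the total axial charge. The geometric factor $\zeta$ equals one when the domains are distributed like $w$. Finally let $\bar A=A[\bar P]$.

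{\em For every sphaleron rate $\Gamma(x)\ge0$, and to all orders in the magnetic field,}
\begin{align}
\zeta\frac{\sigma_w^2}{\sth^2}&\ge(1-\Theta)^2\,\frac{N_{ch}^2H}{2\bar A^2}-1-\frac{2\sqrt{\Theta\bar V}}{\bar A}, \label{bound1}\\
\zeta\frac{\sigma_w^2}{\sth^2}&\ge\frac{N_{ch}^2H}{2\Theta\,\Var X}-3, \label{bound2}
\end{align}
{\em where the first inequality requires $\Theta<1$.} The quantities $\bar A$ and $\bar V$ follow from the field history and ordinary charge diffusion, so they do not involve $\Gamma$. The second inequality does not involve the kernel $h$ either, since $\Var X$ is measured. It is related in spirit to the fluctuation-response inequality of Ref.~\cite{DS}.

To prove the bounds, write $A=A[P]$ and apply Eq.~(\ref{lemma}) to Eq.~(\ref{adjA}):
\begin{equation}
\|\psi_5\|_{t_0}^2+\cD[\partial\psi_5]+\int d^4x\,GK^2\le A^2\le\Theta V_V. \label{step1}
\end{equation}
In particular $V_A\le A^2$. This is the step at which $\Gamma$ drops out, because the variance created by sphalerons is exactly their dissipation term in Eq.~(\ref{lemma}). Next, $(\int p_jK)^2\le\int p_jK^2$ and $K^2\le4N_f\sum_f\psi_{5f}^2$, so
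\begin{equation}
V_w\le\sigma_w^2\int_{t_0}d^3x\;pK^2\le F\|\psi_5\|_{t_0}^2\le FA^2 .
\end{equation}
Together these give
\begin{equation}
\tfrac12N_{ch}^2H\le(F+1)A^2+V_V-\bar V. \label{step2}
\end{equation}

It remains to control the vector fluctuations. By Eq.~(\ref{adjV}), the difference $\delta_f=\psi_f-\bar\psi_f$ obeys $L\delta_f=-\beta_f^i\partial_i\psi_{5f}$. Equation~(\ref{lemma}) with $G'=0$ and Eq.~(\ref{step1}) yield
\begin{equation}
\|\delta\|_{t_0}^2+\cD[\partial\delta]\le\Theta\,\cD[\partial\psi_5]\le\Theta A^2 .
\end{equation}
Both $\sqrt{V_V}$ and $A[\,\cdot\,]$ are seminorms, and $P=\bar P+\partial\delta$. The triangle inequality therefore gives
\begin{gather}
\big|\sqrt{V_V}-\sqrt{\bar V}\big|\le\sqrt\Theta\,A, \label{step3}\\
A\le\bar A+\sqrt{\Theta\,\cD[\partial\delta]}\le\bar A+\Theta A. \label{step4}
\end{gather}

From Eqs.~(\ref{step3}) and (\ref{step1}), $V_V-\bar V\le2A\sqrt{\Theta V_V}\le2\Theta V_V$. Equation~(\ref{step2}) becomes $\frac12N_{ch}^2H\le(F+3)\Theta V_V$. Since $Y$ is a conditional average of $X$, we have $V_V\le\Var Y\le\Var X$. This proves Eq.~(\ref{bound2}).

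Equation~(\ref{step3}) also gives $V_V-\bar V\le2A\sqrt{\Theta\bar V}+\Theta A^2$, and Eq.~(\ref{step4}) gives $A\le\bar A/(1-\Theta)$. Put $z=\sqrt{\Theta\bar V}/\bar A$, which satisfies $z\ge1$ because $\bar A^2\le\Theta\,\cD[\bar P]$. Then Eq.~(\ref{step2}) implies
\begin{align}
(1-\Theta)^2\frac{N_{ch}^2H}{2\bar A^2}&\le F+1+\Theta+2(1-\Theta)z\nonumber\\
&\le F+1+2z,
\end{align}
which proves Eq.~(\ref{bound1}).

Setting $\sigma_w=0$ in Eq.~(\ref{bound2}) gives a ceiling on the purely thermal signal,
\begin{equation}
H_{\rm th}\le\frac{6\,\Theta\,\Var X}{N_{ch}^2}. \label{ceiling}
\end{equation}
No sphaleron rate, with any temperature dependence, can produce more.

Stronger statements hold for an ideal scale-invariant plasma, with $\chi\propto T^2$ and $s\propto T^3$. Let the initial velocity be normal to the initial surface, as it is for the usual start at fixed proper time without transverse flow. The initial temperature profile is arbitrary. We first show that, in a suitable time coordinate,
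\begin{equation}
r=0,\qquad\partial_i\beta_f^i=0 \label{ideal}
\end{equation}
for every field that satisfies the homogeneous Maxwell equations.

The first equality is entropy conservation. For the second, write the Euler equation as $u^\mu\Omega_{\mu\nu}=0$, with $\Omega_{\mu\nu}=\partial_\mu(Tu_\nu)-\partial_\nu(Tu_\mu)$. Since $\Omega$ is closed, its Lie derivative along $u$ vanishes. On the initial surface its tangential components vanish because $u$ is normal, and the others vanish by the Euler equation. Hence $\Omega=0$ everywhere, and the flow is the potential flow $Tu_\mu=-\partial_\mu t$ with $t=\int T\,d\tau$ along the flow lines~\cite{LL}. Take this $t$ as the time. Then $B^0=0$, and $\beta_f^i$ is a constant times $\varepsilon^{ijk}F_{jk}$, where $F_{jk}$ is the electromagnetic field strength. Its divergence vanishes by the Bianchi identity. This also follows from the formula for $\nabla_\mu B^\mu$ in Ref.~\cite{SS}.

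The first cancellation concerns thermal fluctuations. Suppose that the detected hadrons freeze out after the field has decayed, so that $h=0$ before some time $t_1$ and $\beta=0$ after it. For $t>t_1$ we have $\psi=\bar\psi$ and $\psi_5=0$, and this period does not contribute to $H$. For $t<t_1$, add the identities (\ref{balance}) for $\psi$ and for $\psi_5$. The right-hand sides combine into $2\sum_f\int d^3x\,\beta_f^i\partial_i(\psi_f\psi_{5f})$, which vanishes by Eq.~(\ref{ideal}). The noise acting between $t_0$ and $t_1$ thus contributes exactly $\|\bar\psi\|_{t_1}^2-\|\psi\|_{t_0}^2-\|\psi_5\|_{t_0}^2$ to $\Var Y$. Adding the initial fluctuations and subtracting the result at $\beta=0$, we find
\begin{equation}
H_{\rm th}=\frac{2(1-\epsilon)}{N_{ch}^2}\Big(\|\bar\psi\|_{t_0}^2-\|\psi\|_{t_0}^2-\|\psi_5\|_{t_0}^2\Big). \label{sumrule}
\end{equation}

{\em If the quarks start in local equilibrium, $H_{\rm th}$ vanishes for every sphaleron rate and field strength.} Sphalerons still drive CME currents, but the field also converts vector fluctuations into axial ones, and the effects on the dipole variance cancel. Equation~(\ref{sumrule}) extends to anomalous transport the known fact that ordinary charge correlations are sourced by changes of $\chi T/s$~\cite{Pratt,LSS}.

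The second cancellation concerns the initial condition $n_5\propto s$, which is often used in simulations~\cite{AVFD}. In a scale-invariant plasma it makes $\alpha_5$ uniform. If $\Gamma\propto T^4$, then $G/w$ is constant, because $u^0=T$ in the time $t$. By Eq.~(\ref{ideal}), the noise-averaged Eqs.~(\ref{eom}) are solved by
\begin{equation}
\alpha_f=0,\qquad\alpha_{5f}=\alpha_5(t_0)\,e^{-2N_f(G/w)(t-t_0)} . \label{uniform}
\end{equation}
{\em Such an axial charge induces no vector density anywhere, whatever its total winding number.} The CME current flows through the plasma without accumulating. Any signal from this initial condition must come from current that leaves through the edge, from viscosity, or from broken scale invariance.

Faraday's law is essential here. In Minkowski coordinates $B^\mu=(\mathbf{u}\cdot\mathbf{B},\,u^0\mathbf{B}-\mathbf{u}\times\mathbf{E})$. Using only $\Omega=0$ and $\nabla\cdot\mathbf{B}=0$, one obtains
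\begin{equation}
\partial_\mu(TB^\mu)=T\,\mathbf{u}\cdot\big(\dot{\mathbf{B}}+\nabla\times\mathbf{E}\big),
\end{equation}
where the dot denotes the laboratory time derivative. A decaying $\mathbf{B}$ prescribed without its electric field therefore creates a spurious charge density. Equation~(\ref{uniform}) can be used to test simulations for this error.

We now solve an example, which shows how $\Gamma$ enters and that the bounds are sharp. Take scale-invariant Bjorken flow in a periodic box, with a uniform field $B(\tau)$ along $y$ and thin, uniformly distributed flux tubes, so that $\zeta=1$. Let $Y$ be the $\sin ky$ component of the charge at time $\tau_1$. With $d(\tau)=\exp(-k^2\int_\tau^{\tau_1}D\,d\tau')$, write
\begin{equation}
\psi_f=\sqrt2\,d\,\varphi_f\sin ky,\qquad\psi_{5f}=\sqrt2\,d\,\varphi_{5f}\cos ky .
\end{equation}
Let $\varphi_5$ be the flavor average of $\varphi_{5f}$. Equations~(\ref{adjV}) and (\ref{adjA}) become
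\begin{equation}
\frac{d\varphi_f}{d\tau}=kv_f\varphi_{5f},\qquad
\frac{d\varphi_{5f}}{d\tau}=\frac{\varphi_5}{\tau_{cs}}-kv_f\varphi_f ,
\end{equation}
with $\varphi_f(\tau_1)\propto Q_f$ and $\varphi_{5f}(\tau_1)=0$. The sum $\sum_f(\varphi_f^2+\varphi_{5f}^2)$ has derivative $2N_f\varphi_5^2/\tau_{cs}$. Equations~(\ref{map}) and (\ref{sumrule}) then give, to all orders in $B$,
\begin{align}
H=\frac{8N_f^2d(\tau_0)^2}{N_{ch}^2}\Big[&\varphi_5(\tau_0)^2\,\sigma_w^2\nonumber\\
&+2(1-\epsilon)\,\sth^2\int_{\tau_0}^{\tau_1}\frac{d\tau}{\tau_{cs}}\,\varphi_5^2\Big]. \label{bjorken}
\end{align}

For sharpness take one flavor, $\Gamma=0$, $\epsilon=0$, $\varphi(\tau_1)=1$ and a field with $v\propto D$. Then $\varphi_5=\sin(k\int_\tau^{\tau_1}v\,d\tau')$. To leading order as $k\to0$,
\begin{equation}
\bar A^2=Wk^2\Big(\int v\,d\tau\Big)^2=\Theta\bar V,\qquad\tfrac12N_{ch}^2H=F\bar A^2 .
\end{equation}
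With $X=Y$, the right-hand sides of Eqs.~(\ref{bound1}) and (\ref{bound2}) are $(1-\Theta)^2F-3$ and $F/(1+F\Theta)-3$. Both tend to $F-3$ as $\Theta\to0$, and $F$ can be arbitrarily large. The term proportional to $H$ therefore cannot be multiplied by any constant greater than one in either bound.

A simple formula results for $B\propto T^3e^{-t/t_B}$, where $t=\int_{\tau_0}^\tau T\,d\tau'$ and the field has decayed by $\tau_1$. Let $\Gamma\propto T^4$, so that $\nu=t_B/(T\tau_{cs})$ is constant. At leading order in $B$ the $\varphi_f$ are constant and $\varphi_5\propto e^{-t/t_B}/(1+\nu)$. Equation~(\ref{bjorken}) reduces to
\begin{equation}
H=c_0\,\frac{\sigma_w^2+(1-\epsilon)\,\nu\,\sth^2}{(1+\nu)^2}, \label{closed}
\end{equation}
where $c_0$ is the coefficient without sphalerons. At large rate the initial contribution falls as $\Gamma^{-2}$, in line with Ref.~\cite{dBS}, while the thermal one falls only as $\Gamma^{-1}$. Since $c\to0$ in this limit, $H$ cannot give a rate-independent upper bound on $\sigma_w$.

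In this example the equilibrium prescription of Ref.~\cite{LYL} corresponds to $H=c_0\sth^2$. Equation~(\ref{closed}) gives instead $c_0\sth^2/(1+\nu)$ if only the singlet axial charge starts in equilibrium ($\sigma_w=\sth$, $\epsilon=0$). It gives zero if all charges do ($\sigma_w=0$, $\epsilon=1$).

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\alpha_s$ & $\nu$ & $10^9c$, Eq.~(\ref{closed}) & $10^9c$, Ref.~\cite{Huang}\\
\hline
0.1 & 0.0108 & input & 3.578\\
\hline
0.3 & 0.877 & input & 1.038\\
\hline
0.5 & 6.76 & 0.061 & 0.074\\
\hline
\end{tabular}
\caption{The coefficient $c=c_0/(1+\nu)^2$, with $\nu\propto\alpha_s^4$, compared with the simulations of Ref.~\cite{Huang}. The first two rows fix the scale of $\nu$ and $c_0=3.66\times10^{-9}$.}
\label{tab}
\end{center}
\end{table}

We close with numerical estimates, which are illustrations and not part of the derivation. Table~\ref{tab} shows that Eq.~(\ref{closed}), matched to two coefficients of Ref.~\cite{Huang}, reproduces the third within 20\%. At $\alpha_s=0.3$ it gives a suppression factor $(1+\nu)^2=3.5$, against their 3.6.

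For a free gas with three flavors, $\chi=T^2$ and $s=19\pi^2T^3/9$, so $\sth^2=3S/(76\pi^2)$ with $S$ the total entropy. Taking $S\approx3000$ for two units of rapidity in mid-central AuAu collisions gives $\sth^2\approx12$. Equation~(\ref{closed}) then limits the thermal term to $c_0\sth^2/4\approx10^{-8}$ at any rate. The signal $H\approx1.47\times10^{-5}$ was converted in Ref.~\cite{Huang} to $\sigma_w=119$ at one chosen rate. In this calibrated example it requires $\sigma_w\gtrsim63$ at every rate, with noise included.

To estimate $\Theta$, take Bjorken cooling and the field $B_0/(1+\tau^2/\tau_B^2)$ of Ref.~\cite{AVFD}. The $u$ quark sets the maximum in Eq.~(\ref{theta}), and
\begin{equation}
\Theta=\frac{(eB_0)^2\,\tau_B^4}{4\pi^4\,(DT)\,T_0^3\tau_0\,(\tau_0^2+\tau_B^2)} .
\end{equation}
For $eB_0=3m_\pi^2$, $\tau_B=0.6$~fm, $\tau_0=0.4$~fm, $T_0=300$~MeV and $DT=0.3$, this is $3.4\times10^{-3}$, well within the range of Eq.~(\ref{bound1}). With $N_{ch}\approx400$ and $\Var X\approx N_{ch}/2$, the ceiling (\ref{ceiling}) is about $2.6\times10^{-5}$. It lies above the signal just quoted, so Eq.~(\ref{bound2}) alone does not constrain $\sigma_w$ there. A signal of that size calls for Eq.~(\ref{bound1}), which uses the freeze-out kernel.

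\section*{Summary and Discussion}

We have derived the exact relation between the CME signal and the initial topological fluctuations in linear stochastic hydrodynamics. It contains the thermal noise omitted from the fitted relation of Ref.~\cite{Huang}, and it applies to any background and field strength. It leads to lower bounds on $\sigma_w$ that need no knowledge of the sphaleron rate and are sharp up to an additive constant. For ideal scale-invariant flow it shows that the signal measures the departure of the initial fluctuations from equilibrium, and that a uniform $\mu_5/T$ separates no charge in the bulk.

The results have definite limits. Like AVFD, they assume linear response in $\mu/T$. They use first-order diffusion, whereas AVFD gives the diffusion current a finite relaxation time. The history of the magnetic field remains an input, and non-CME backgrounds must be removed from the measured correlation. The two cancellations receive corrections from viscosity, from the QCD equation of state and from early emission at the edge, while Eqs.~(\ref{map}), (\ref{bound1}) and (\ref{bound2}) allow for all three. We have not evaluated the response fields on a realistic background. Doing so with a field that obeys Faraday's law would turn an established CME signal into a lower limit on the winding of the initial gluon fields, valid at any sphaleron rate.

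\end{document}
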